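# Far tails of the t, Welch and F statistics without regularity assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zholud (2014) proved that, at a fixed sample size, the tail of a $t$, Welch or $F$ statistic is asymptotic to a constant $K_g$ times the normal-theory tail. He assumed a continuous joint density $g$ satisfying a domination condition, and asked whether continuity and $K_g<\infty$ suffice. We show that in general they do not, even for independent observations. For i.i.d. and conditionally i.i.d. samples, however, we prove the tail formula with no assumption on the laws, together with a distribution-free non-asymptotic bound. For $t$-statistics we determine the exact order of the error. For the one-sample statistic we also let the sample size grow.

## 1. Setting and previous results

The data $X$ consist of $m$ groups. Group $j$ has observations $X_{ji}\in\mathbb R^{d_j}$, $1\le i\le r_j$. Put $p=\sum d_j$ and $k=\sum d_j(r_j-1)$, and assume $k\ge1$.

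For $x\in\mathbb R^p$, let $\tilde x$ be the array with $\tilde x_{ji}=x_j$. Let $V$ be the $k$-dimensional space of arrays with $\sum_i v_{ji}=0$ for every $j$. Then $X=\tilde M+R$, where $M$ is the vector of group means and $R\in V$. We study
$$T=N(M)/D(R).$$
Here $D$ is a norm on $V$, and $N:\mathbb R^p\to[0,\infty)$ is a convex function whose subgradients $\xi$ all satisfy
$$\sum_j\frac1{r_j}\sum_i(\xi_j\cdot v_{ji})^2\le kD(v)^2\qquad(v\in V).\tag{1}$$
For $u>0$, the event $\{T>u\}$ means $\{N(M)>uD(R)\}$. The following examples have $D(v)=|v|/\sqrt k$ unless stated otherwise.

* **One-sample $t$:** $r_1=n$ and $N(x)=\sqrt n\,x_+$.
* **Pooled two-sample $t$:** $r_j=n_j$ and $N(x)=(x_1-x_2)_+/\sqrt{1/n_1+1/n_2}$.
* **Welch:** $r_j=n_j$, $N(x)=(x_1-x_2)_+$ and $D(v)^2=\sum_{j,i}v_{ji}^2/(n_j(n_j-1))$.
* **Variance ratio, $T=\sqrt F$:** the first sample is a single vector ($r_1=1$, $d_1=n_1$), $r_2=n_2$, and $N(x)$ is the sample standard deviation of $x_1$.
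* **ANOVA with replicated cells:** $N(M)^2$ is a hypothesis sum of squares, so $T^2$ is a multiple of $F$.

For Welch, (1) holds because $|\xi_j|\le1$ and $n_j-1\le k$. For the variance ratio its left side is zero. In the other cases $N$ is a 1-Lipschitz function of $\tilde x$, so $\xi_j^2\le r_j$. We call the first four examples the *classical statistics*.

Write $\langle\cdot\rangle_u$ for the uniform average over $\{v\in V:D(v)<1/u\}$, and put $\gamma=\prod r_j^{d_j/2}\operatorname{vol}_k\{D<1\}$. If $X$ has density $g$, the substitution $R=N(M)v$ gives
$$u^kP(T>u)=\gamma\langle G(v)\rangle_u,\qquad G(v)=\int N(x)^k\,g(\tilde x+N(x)v)\,dx.\tag{2}$$
This representation is taken from [9]. Set $C_g=\gamma G(0)$. Zholud's constant is $K_g=C_g/\lim u^kt(u)$, where $t$ is the normal-theory reference tail. For the $t$ and Welch statistics, $t$ is the Student tail $t_k$.

**Previous results.** The constant goes back to Bradley [1] and Hotelling [2]. The best general theorem I know is Zholud's [9, Theorems 1.1, 2.1, 3.1, 5.1]. For the classical statistics it gives
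$$u^kP(T>u)\to C_g\qquad(u\to\infty)\tag{3}$$
when $g$ is continuous and satisfies a domination condition. That condition implies
$$\int N(x)^k\sup_{|v|<\varepsilon}g(\tilde x+N(x)v)\,dx<\infty\quad\text{for some }\varepsilon>0.\tag{4}$$
Zholud notes that continuity at almost every $\tilde x$ is enough. He also gives error estimates when $G$ is once or twice differentiable [9, Section 6]. In [9, Section A.2] he poses the open problem of whether continuity and $C_g<\infty$ alone imply (3).

Ostrovsky and Sirota [6] study the analogous tail for self-normalized sums with a smooth joint density. For arbitrary i.i.d. laws, Jonsson [4] characterizes finiteness of the moments of the one-sample statistic, but gives no tail equivalent. For growing $n$, the large deviation and saddlepoint theorems of Shao [8] and Jing, Shao and Zhou [3] concern $u$ of order $\sqrt n$.

## 2. New results

Call the law of $X$ a **replicate model** if, given some random element $\Theta$, the $X_{ji}$ are independent and $X_{ji}$ has a law $\mu_j=\mu_j^\Theta$ not depending on $i$. This includes independent i.i.d. samples and models with arbitrary shared random effects. By de Finetti's theorem it includes initial segments of infinite exchangeable sequences. For the variance ratio, the first sample may have any joint law.

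Let $Q_l(y)$ be the half-open dyadic cube of side $2^{-l}$ containing $y$, and put
$$h_j(y)=\liminf_{l\to\infty}2^{ld_j}\mu_j(Q_l(y))\in[0,\infty].$$
By the differentiation theorem for measures, $h_j(y)\,dy$ is the absolutely continuous part of $\mu_j$. The singular part is carried by the Lebesgue-null set $\{h_j=\infty\}$, and $h_j>0$ holds $\mu_j$-a.e. With $Y=(X_{11},\dots,X_{m1})$, define
$$C=\gamma\,E\Big[N(Y)^k\prod_{j:\,r_j\ge2}h_j(Y_j)^{r_j-1}\Big]\in[0,\infty],$$
where $0\cdot\infty=0$. For independent i.i.d. samples with densities, $C=\gamma\int N(x)^k\prod h_j(x_j)^{r_j}dx$.

**Theorem 1 (no regularity).** In every replicate model the following hold.

(a) $\lim_{u\to\infty}u^kP(T>u)=C$.

(b) For all $u>k$,
$$P(T>u)\le Cu^{-k}\exp\Big(\frac{k(k+1)}{2u(u-k)}\Big).$$

(c) If $X$ has a continuous density $g$, then $C=C_g$.

For the one-sample statistic the optimal bound is as follows.

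(d) The supremum of $u^kP(T>u)/C$ over i.i.d. laws with $0<C<\infty$ equals $\langle\prod_i(1+\sqrt n\,v_i)^{-1}\rangle_u$ for $u>k$. It is infinite for $0<u<k$.

Consequently Zholud's main formula
$$P(T>u\mid H_1)/P(T>u\mid H_0)\to C_1/C_0$$
holds for any two replicate models with $0<C_0<\infty$. Also, $C<\infty$ is necessary and sufficient for $P(T>u)=O(u^{-k})$. Part (d) shows that the threshold $k$ in (b) cannot be lowered.

The gain is strict even for bounded continuous densities. Let $h$ be the equal mixture of the Cauchy density and a density made of triangles of height 1 and area $2^{-l}$ centred at $l=1,2,\dots$. For the one-sample statistic, $C<\infty$. Round $n-1$ coordinates of $\tilde x$ to integers and let the last coordinate absorb the change. This shows that the supremum in (4) is at least a constant times $x^{-2}$ for large $x$, so (4) fails.

**Theorem 2 (general dependence).**

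(a) If $g$ is continuous and $C_g<\infty$, then (3) holds if and only if
$$\lim_{A\to\infty}\limsup_{u\to\infty}u^kP(T>u,\ |M|>A)=0.$$

(b) Let $g(y)=b(y)\prod_{j,i}f_{ji}(y_{ji})$, with $b\ge0$ bounded and continuous and $f_{ji}\ge0$ measurable. If $\int N(x)^k\prod_jf_{ji_j}(x_j)^{r_j}dx<\infty$ for every choice of $i_1,\dots,i_m$, then (3) holds.

(c) Take any classical statistic and any positive function $\psi(u)\downarrow0$. There is a positive $C^\infty$ density $g$ with $0<C_g<\infty$ and
$$P(T>u)/\psi(u)\to\infty.$$
One can also require either of the following:

* (i) $g$ and each of its derivatives are bounded, and each sample is exchangeable;
* (ii) all the scalar observations are independent and have finite exponential moments near zero.

Condition (4) implies the criterion in (a), so (a) contains Zholud's theorem. Part (b) covers non-identical, discontinuous marginals joined by a bounded continuous copula density. Theorems 1 and 2(c) settle the open problem: the answer is **yes for every replicate model and no in general**.

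For the next theorem, let $d_j=1$, $r_j\ge2$ and $N(x)=(c\cdot x)_+$ with all $c_j\ne0$. This covers the one-sample, pooled and Welch statistics. Take independent i.i.d. samples with $0<C<\infty$. Let $Z$ have the probability density
$$\pi(x)=\gamma C^{-1}N(x)^k\prod h_j(x_j)^{r_j},$$
and let $p_j(s,y)$ be the density of $(\log(c\cdot Z),(Z_l)_{l\ne j})$. Define
$$\Delta_j(\tau)=\big\|\sqrt{p_j(\cdot+\tau,\cdot)}-\sqrt{p_j}\big\|_2,\qquad\omega(\delta)=\max_j\sup_{|\tau|\le\delta}\Delta_j(\tau).$$
Let $J_j=4\|\partial_s\sqrt{p_j}\|_2^2$ be the Fisher information, with $J_j=\infty$ if the weak derivative is not in $L^2$.

A *transversal* is a choice $\iota=(i_1,\dots,i_m)$ of one index from each group. There are $q=\prod r_j$ transversals. We write $v^\iota=(v_{ji_j})_j\in\mathbb R^p$, and put
$$\Pi(v)=\prod_\iota(1+c\cdot v^\iota)^{-(k+1)/q},\qquad\sigma_j^2(v)=\frac{c_j^2}{r_j}\sum_iv_{ji}^2 .$$

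**Theorem 3 (exact error).** In this setting there are $b_1,b_2>0$, depending only on the statistic, such that for all $u\ge2k$,
$$b_1\,\omega(1/u)^2\le\langle\Pi\rangle_u-\frac{u^kP(T>u)}C\le b_2\,\omega(1/u)^2.\tag{5}$$
Moreover, the following limit always exists in $[-\infty,\infty)$:
$$\lim_{u\to\infty}u^2\Big(\frac{u^kP(T>u)}C-1\Big)=\frac12\sum_j\langle\sigma_j^2\rangle_1\,(k+1-J_j).\tag{6}$$

We have $\langle\Pi\rangle_u=1+O(u^{-2})$. So for $0<\theta\le2$, the relative error is $O(u^{-\theta})$ if and only if $\omega(\delta)=O(\delta^{\theta/2})$. A finite second-order coefficient exists if and only if every $J_j$ is finite.

For example, one sample from the uniform law on $(-1,1)$ has $\Delta_1(\tau)^2=2-2e^{-n|\tau|/2}$. Its relative error has exact order $1/u$.

**Theorem 4 (growing sample size).** Let $T_n$ be the one-sample statistic of $n$ i.i.d. observations with a bounded density $h$. Put $\varphi(s)=e^sh(e^s)$. Assume that:

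* $h(x)=O(x^{-1-\eta})$ as $x\to+\infty$, for some $\eta>0$;
* there is $s_0$ with $\sup_{|s-s_0|>\varepsilon}\varphi(s)<\varphi(s_0)$ for every $\varepsilon>0$;
* $\varphi$ is $C^2$ near $s_0$, and $\kappa=-(\log\varphi)''(s_0)>0$.

Let $K_n$ be Zholud's constant at sample size $n$. If $n\to\infty$ and $n/u_n\to\lambda\in[0,\infty)$, with $u_n>0$, then
$$\frac{P(T_n>u_n)}{K_n\,t_{n-1}(u_n)}\to\exp\big(\lambda^2(1-\kappa/2)\big).$$

Thus the approximation remains valid when $u_n/n\to\infty$. Unless $\kappa=2$, it fails when $u_n$ has order $n$. For a Student population with $\nu$ degrees of freedom, $\kappa=2\nu/(\nu+1)$ and the limit is $e^{\lambda^2/(\nu+1)}$.

To my knowledge these results are new, apart from the elementary criterion in Theorem 2(a), which is implicit in the method of [9]. The main idea is to write the integrand in (2) as a geometric mean over transversals. Hölder's inequality then replaces pointwise domination.

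## 3. Two lemmas

Write $\operatorname{av}_\iota$ for the average over transversals. For $w\in\mathbb R^p$, put $\Phi_w(x)=x+N(x)w$.

**Lemma 5.** Let $v\in V$, let $\xi$ be a subgradient of $N$, and put $a_\iota=\xi\cdot v^\iota$. Then
$$\operatorname{av}_\iota a_\iota=0,\qquad\operatorname{av}_\iota a_\iota^2\le kD(v)^2,\qquad|a_\iota|\le\sum_j|\xi_j\cdot v_{ji_j}|\le kD(v).\tag{7}$$
If $kD(v)<1$ and $w=v^\iota$, then for almost every $x$ and every measurable $f\ge0$,
$$N(\Phi_wx)\ge(1+\nabla N(x)\cdot w)N(x),\qquad\int(f\circ\Phi_w)\,(1+\nabla N\cdot w)=\int f.\tag{8}$$

*Proof.* For a uniformly random transversal, the terms $\xi_j\cdot v_{ji_j}$ are independent and centred. Call their variances $s_j^2$. By (1), $\sum s_j^2\le kD(v)^2$. This gives the first two claims.

If $r$ numbers have mean zero and mean square $s^2$, each has modulus at most $\sqrt{r-1}\,s$. This is Samuelson's inequality [7], obtained by applying Cauchy–Schwarz to the other $r-1$ numbers. Hence
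$$\sum_j|\xi_j\cdot v_{ji_j}|\le\sum_j\sqrt{r_j-1}\,s_j\le\sqrt k\,\Big(\sum_js_j^2\Big)^{1/2}\le kD(v).$$

The inequality in (8) is convexity. On a line $\{x+tw\}$, the map $\Phi_w$ acts as $t\mapsto t+N(x+tw)$. By (7) its slopes lie in $[1-kD(v),1+kD(v)]$, so it is an increasing bi-Lipschitz bijection. One-dimensional substitution and Fubini's theorem give the identity. ∎

Given measurable $f_{ji}\ge0$, put $H_\iota(x)=\prod_jf_{ji_j}(x_j)^{r_j}$. Each index $(j,i)$ lies in $q/r_j$ transversals. Therefore
$$\prod_{j,i}f_{ji}(x_j+N(x)v_{ji})=\prod_\iota H_\iota(\Phi_{v^\iota}x)^{1/q}.\tag{9}$$

**Lemma 6.** Suppose $\int N^kH_\iota<\infty$ for all $\iota$. As $v\to0$, the function (9) converges to $\prod_{j,i}f_{ji}(x_j)$ in $L^1(N^kdx)$.

*Proof.* By (8), the operator $f\mapsto f\circ\Phi_{v^\iota}$ on $L^q(N^kdx)$ has norm at most $(1-kD(v))^{-(k+1)/q}$, which tends to 1.

If $f$ is continuous with compact support, then $f\circ\Phi_{v^\iota}\to f$ pointwise. The norm bound and Fatou's lemma give convergence of the norms, and hence convergence in $L^q(N^kdx)$. By density, this convergence holds for every $f\in L^q(N^kdx)$.

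Apply it to each $H_\iota^{1/q}$ and use Hölder's inequality in (9). ∎

## 4. Proof of Theorem 1

**Reduction.** It suffices to prove (a) and (b) when the $\mu_j$ are nonrandom and all $r_j\ge2$. In general, condition on $\Theta$ and on the groups with $r_j=1$. Freezing those coordinates of $N$ preserves (1), because subgradients of the restriction extend to subgradients of $N$ by Hahn–Banach. Taking expectations then gives (b). Fatou's lemma gives $\liminf u^kP(T>u)\ge C$, and (b) gives the matching upper limit.

Put $H(x)=\prod h_j(x_j)^{r_j}$, and consider the event
$$S=\{N(Y)>0\text{ and }h_j(Y_j)=\infty\text{ for some }j\}.$$

**Parts (a) and (b) when $P(S)=0$.** Here $C=\gamma\int N^kH$. Let $u>k$. On $\{T>u\}$, convexity and (7) give
$$N(X^\iota)\ge N(M)-kD(R)>0$$
for every transversal. Each $X^\iota$ has the law of $Y$. So, almost surely on $\{T>u\}$, no observation $X_{ji}$ lies in $\{h_j=\infty\}$. Thus (2) holds for $u>k$ with $g(y)=\prod h_j(y_{ji})$.

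Let $D(v)<1/u$ and put $a_\iota(x)=\nabla N(x)\cdot v^\iota$. By (8) and (9), the integrand of $G(v)$ is almost everywhere at most
$$\prod_\iota(1+a_\iota)^{-(k+1)/q}\cdot\prod_\iota\big[(N^kH)(\Phi_{v^\iota}x)\,(1+a_\iota)\big]^{1/q}.\tag{10}$$
By Hölder's inequality and (8), the second product has integral at most $\int N^kH$.

For $|a|\le\delta<1$ we have $-\log(1+a)\le-a+a^2/(2(1-\delta))$. Take $\delta=k/u$ and use (7). The logarithm of the first product in (10) is then at most
$$(k+1)\,\frac{k/u^2}{2(1-k/u)}=\frac{k(k+1)}{2u(u-k)}.$$
This proves (b).

For the lower bound, apply Lemma 6 to $f_{ji}(y)=\min(h_j(y),A)\mathbf 1_{|y|\le A}$, and then let $A\to\infty$. This gives $\liminf_{v\to0}G(v)\ge\int N^kH$, whether or not the integral is finite. Part (a) follows.

**Parts (a) and (b) when $P(S)>0$.** Now $C=\infty$, so (b) is trivial. Choose a compact set $\Gamma\subset\{N>0\}$ with $P(S,\,Y\in\Gamma)>0$. Choose $\eta>0$ with $N\ge\eta$ on a neighbourhood of $\Gamma$.

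Let $Q=\prod Q_j$ be a dyadic cube of small side $\varepsilon=2^{-l}$ meeting $\Gamma$. If $X_{ji}\in Q_j$ for all $j,i$, then $N(M)\ge\eta$ and $D(R)\le B\varepsilon$, for a fixed constant $B$. For large $u$, take the largest dyadic $\varepsilon$ with $uB\varepsilon<\eta$. Summing over the cubes, as in the discretization of [4, Theorem 4.2], gives
$$P(T>u)\ge\sum_Q\prod_j\mu_j(Q_j)^{r_j}\ge\varepsilon^kE\Big[\mathbf 1_{Y\in\Gamma}\prod_j\big(\varepsilon^{-d_j}\mu_j(Q_l(Y_j))\big)^{r_j-1}\Big].$$
Almost surely on $S$, every factor has a positive lower limit and one factor tends to infinity. By Fatou's lemma the expectation tends to infinity. Since $u\varepsilon\ge\eta/(2B)$, part (a) follows.

**Part (c).** Let $A$ be a positive integer, and let $E_A$ be the event that all coordinates of $X$ lie in $[-A,A)$. Conditionally on $\Theta$, both sides of (a) and (b) are homogeneous of degree $r_j$ in $\mu_j$. They therefore apply to the restrictions of the $\mu_j$ to $[-A,A)^{d_j}$. Integrating as in the reduction gives
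$$u^kP(T>u,\,E_A)\to\gamma E\Big[\mathbf 1_{Y\in[-A,A)^p}N(Y)^k\prod_{j:\,r_j\ge2}h_j(Y_j)^{r_j-1}\Big].$$
Apply (2) to $g\mathbf 1_{E_A}$ and use bounded convergence. The same limit equals $\gamma\int_{[-A,A)^p}N(x)^kg(\tilde x)\,dx$. Letting $A\to\infty$ gives $C=C_g$.

**Part (d).** For $u>k$, the upper bound follows from (10), because $q=k+1=n$ and $\nabla N=\sqrt n$ on $\{N>0\}$.

For the lower bound, put $z=\sqrt n\,v$. For a density $h$ with $0<C<\infty$, formula (2) reads
$$\frac{u^kP(T>u)}C=\langle W(z)\rangle_u,\qquad W(z)=\frac{\int_0^\infty x^{n-1}\prod_ih(x(1+z_i))\,dx}{\int_0^\infty x^{n-1}h(x)^n\,dx}.\tag{11}$$
Here $z$ is uniform on the ball in $V$ of radius $\rho=\sqrt{n(n-1)}/u$.

Take $h(x)=1/(Ax)$ on $[1,e^A]$. If all $z_i>-1$, then
$$W(z)=\Big(1-\frac1A\log\frac{\max_i(1+z_i)}{\min_i(1+z_i)}\Big)_+\prod_i(1+z_i)^{-1}.$$
As $A\to\infty$, monotone convergence gives the stated supremum for $u>k$.

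If $u<k$, the point $(-1,\frac1{n-1},\dots,\frac1{n-1})$ lies in the open ball. The function $(1+z_1)^{-1}\mathbf 1_{z_1>-1}$ is not integrable near this point, so the supremum is infinite. ∎

## 5. Proof of Theorem 2

**Part (a).** Restrict the integral in (2) to $|x|\le A$. Bounded convergence gives
$$u^kP(T>u,\,|M|\le A)\to C_A:=\gamma\int_{|x|\le A}N(x)^kg(\tilde x)\,dx,$$
and $C_A\uparrow C_g$. Thus $\liminf u^kP(T>u)\ge C_g$, as in [9, Theorem A.3]. Also,
$$\limsup_uu^kP(T>u)=C_A+\limsup_uu^kP(T>u,\,|M|>A).$$
Let $A\to\infty$.

**Part (b).** Lemma 6, together with dominated convergence for the factor $b(\tilde x+N(x)v)$, gives $G(v)\to G(0)$. Now use (2).

**Part (c).** Let $n$ be the total number of scalar observations, and let $\phi$ be the standard normal density. Put $L=\{\tilde x:x\in\mathbb R^p\}$. Fix $z\in L$ with positive integer coordinates and $N(M(z))>0$. Such a point exists for each classical statistic.

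Fix $\eta\in(0,1)$, and choose $u_l\uparrow\infty$ with $\psi(u_l)\le(\eta2^{-l-1})^n/l$. It suffices to arrange
$$P(T>u_l)\ge(\eta2^{-l})^n\qquad(l\ge1).\tag{12}$$
Indeed, for $u_l\le u<u_{l+1}$ this gives $P(T>u)\ge P(T>u_{l+1})\ge l\,\psi(u)$.

*Construction (i).* Let $\beta$ be a smooth probability density with compact support disjoint from $L$. Translation by $Az$ does not change residuals, and $N$ is Lipschitz and positively homogeneous. Hence $T(y+Az)\to\infty$ as $A\to\infty$, uniformly for $y\in\operatorname{supp}\beta$. Choose $A_l\ge l$ with $T>u_l$ on $A_lz+\operatorname{supp}\beta$, and put
$$g(y)=(1-\eta)\prod_{a=1}^n\phi(y_a)+\eta\sum_{l\ge1}2^{-l}\beta(y-A_lz).$$
This density is positive and smooth, has bounded derivatives of every order, and satisfies (12). The sum vanishes on $L$, so $C_g$ is $1-\eta$ times its Gaussian value. Finally, average $g$ over permutations within each sample. This changes neither $C_g$ nor the law of $T$.

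*Construction (ii).* The set $\{T>u_l\}$ is open and contains $lz$. Choose $\varepsilon_l\in(0,1)$ so that it contains $lz+[0,\varepsilon_l]^n$. For $1\le a\le n$, let $\beta_{al}$ be a smooth probability density supported in $lz_a+\varepsilon_l(\frac{a-1}n,\frac an)$. Take independent observations with densities
$$f_a=(1-\eta)\phi+\eta\beta_a,\qquad\beta_a=\sum_l2^{-l}\beta_{al}.$$
These are smooth and positive, and they have exponential moments near zero. Inequality (12) holds because each coordinate falls in its $l$-th bump with probability at least $\eta2^{-l}$.

Consider a group $I$ of $r\ge2$ scalar observations. The coordinates $z_a$, $a\in I$, are equal, so the corresponding $\beta_a$ have disjoint supports. Hence
$$\prod_{a\in I}f_a(y)\le\phi(y)^{r-1}\Big(\phi(y)+\sum_{a\in I}\beta_a(y)\Big).$$
The right side is integrable against every power of $1+|y|$. So is each single $f_a$, which handles the first sample of the variance ratio. Since $N$ grows at most linearly, $C_g<\infty$. Positivity of $g$ gives $C_g>0$. ∎

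## 6. Proof of Theorem 3

Let $u\ge2k$ and $D(v)<1/u$. By (7), $\sum_j|c_jv_{ji_j}|\le k/u\le1/2$ for every transversal. Below, $B$ and $b$ denote positive constants depending only on the statistic.

**Step 1: an exact formula.** Put $f=\sqrt\pi$. For $1+c\cdot w>0$, define a unitary operator on $L^2(\{c\cdot x>0\})$ by
$$U_wf=\sqrt{1+c\cdot w}\;f\circ\Phi_w.$$
Since $N(\Phi_wx)=(1+c\cdot w)N(x)$, we have $U_{w'}U_w=U_{w'+(1+c\cdot w')w}$.

Let $U^j_\tau$ be $U_w$ for $w=(e^\tau-1)e_j/c_j$, where $e_j$ is the $j$-th coordinate vector. In the coordinates $(\log(c\cdot x),(x_l)_{l\ne j})$, this operator corresponds to translation by $\tau$ in the first variable. So $\|U^j_\tau f-f\|_2=\Delta_j(\tau)$. Each $\Delta_j$ is even and subadditive, and hence $\omega(l\delta)\le l\,\omega(\delta)$ for positive integers $l$.

If $w$ and $w'$ differ only in coordinate $j$, the composition rule gives
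$$U_w=U_{w'}U^j_\tau,\qquad\tau=\log\frac{1+c\cdot w}{1+c\cdot w'}.\tag{13}$$
Put $w^{(j)}=(w_1,\dots,w_j,0,\dots,0)$, and let $\tau_j$ be the value in (13) for the pair $w^{(j)},w^{(j-1)}$. Telescoping gives
$$U_wf-f=\sum_jU_{w^{(j-1)}}(U^j_{\tau_j}f-f).\tag{14}$$

Since $C<\infty$, formula (2) applies, as shown in Section 4. Together with (9) it gives
$$\frac{u^kP(T>u)}C=\langle\Pi(v)\alpha(v)\rangle_u,\qquad\alpha(v)=\int\prod_\iota(U_{v^\iota}f)^{2/q}.\tag{15}$$
By (7) and the arithmetic–geometric mean inequality, $1\le\Pi\le2^{k+1}$. Each $U_{v^\iota}f$ has norm one, so
$$1-\alpha(v)=\int\Psi\big((U_{v^\iota}f)_\iota\big),\qquad\Psi(y)=\operatorname{av}_\iota y_\iota^2-\prod_\iota y_\iota^{2/q}.$$

**Step 2: the gap between the means.** For $a>0$, Taylor's formula gives
$$\Psi\big((a+y_\iota)_\iota\big)=2\operatorname{av}_\iota y_\iota^2-2(\operatorname{av}_\iota y_\iota)^2+o(|y|^2).\tag{16}$$
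We also need the following form of Kober's inequality [5], for $y_\iota\ge0$:
$$q^{-1}(\max y-\min y)^2\le\Psi(y)\le B(\max y-\min y)^2.\tag{17}$$
For the lower bound, replace the largest and smallest entries by their geometric mean. This lowers $\Psi$ by exactly the left side, and $\Psi$ remains nonnegative. For the upper bound, scale so that $\max y=1$. If $\min y\le1/2$, use $\Psi\le1$. Otherwise use Taylor's formula on $[1/2,1]^q$, noting that $\Psi$ and its gradient vanish at $(1,\dots,1)$.

**Step 3: proof of (5).** For $w=v^\iota$, the parameters in (14) satisfy $|\tau_j|\le2k/u$. So (14) and (17) give
$$1-\alpha(v)\le B\,\omega(1/u)^2.\tag{18}$$
With (15), this proves the upper bound.

For the lower bound, fix $j$. Take transversals $\iota,\iota'$ that agree except that $i_j=1$ and $i'_j=2$. By (13) and (17),
$$1-\alpha(v)\ge q^{-1}\Delta_j(\tau)^2,\qquad\tau=\log\frac{1+c\cdot v^\iota}{1+c\cdot v^{\iota'}}.$$
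Let $e\in V$ have entries $1,-1$ at positions $(j,1),(j,2)$ and zeros elsewhere. Write $v=v^\circ+te$ with $v^\circ\perp e$. The region
$$D(v^\circ)<\frac1{2u},\qquad0<t<\frac1{2uD(e)}$$
occupies a positive fraction of $\{D<1/u\}$, independent of $u$.

For fixed $v^\circ$, we have $\tau=0$ at $t=0$, and $\frac43|c_j|\le|d\tau/dt|\le4|c_j|$. Changing variables from $t$ to $\tau$ gives
$$\langle1-\alpha\rangle_u\ge\frac b\delta\int_0^\delta\Delta_j(\tau)^2d\tau,\qquad\delta=\frac{2|c_j|}{3uD(e)}.$$
For $s\in[0,\delta]$, average the inequality $\Delta_j(s)^2\le2\Delta_j(\tau)^2+2\Delta_j(|s-\tau|)^2$ over $\tau\in[0,\delta]$. This gives
$$\Delta_j(s)^2\le\frac6\delta\int_0^\delta\Delta_j(\tau)^2d\tau.$$
Since $\delta$ is a fixed multiple of $1/u$, subadditivity and maximization over $j$ yield $\langle1-\alpha\rangle_u\ge b\,\omega(1/u)^2$. As $\Pi\ge1$, this proves (5).

**Step 4: proof of (6).** Uniformly for $D(v)<1$,
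$$\Pi(\varepsilon v)=1+\tfrac12(k+1)\varepsilon^2\sum_j\sigma_j^2(v)+O(\varepsilon^3).\tag{19}$$
If some $J_j=\infty$, then Plancherel's theorem and Fatou's lemma give $\Delta_j(\tau)/|\tau|\to\infty$ as $\tau\to0$. By (5) and (19), the limit in (6) is $-\infty$.

Now suppose all $J_j$ are finite. Then $f_j'=\lim_{\tau\to0}(U^j_\tau f-f)/\tau$ exists in $L^2$, with $\|f_j'\|_2^2=J_j/4$, and $\omega(\delta)=O(\delta)$. Also $f_j'=0$ almost everywhere on $\{f=0\}$, because $U^j_\tau f\ge0$ for both signs of $\tau$.

Fix $v$. By (14) and strong continuity of $U_w$ at $w=0$,
$$\varepsilon^{-1}(U_{\varepsilon v^\iota}f-f)\to y_\iota:=\sum_jc_jv_{ji_j}f'_j\quad\text{in }L^2.$$
Here $\operatorname{av}_\iota y_\iota=0$ and $\operatorname{av}_\iota y_\iota^2=\sum_j\sigma_j^2(v)(f_j')^2$.

Every sequence $\varepsilon\to0$ has a subsequence along which this convergence holds almost everywhere and is dominated by an $L^2$ function. Use (16) where $f>0$. Use (17) where $f=0$, and also for domination. We obtain
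$$\varepsilon^{-2}(1-\alpha(\varepsilon v))\to\tfrac12\sum_j\sigma_j^2(v)J_j.$$
By (18), the left side is bounded uniformly for $D(v)<1$. Averaging over $v$ and using (15) and (19) proves (6). ∎

## 7. Proof of Theorem 4

By scale invariance, assume $s_0=0$. We use (11), where now $\rho\to\lambda$. Constants $B$ may depend on $h$ and $\lambda$, but not on $n$.

The denominator of $W$ is $I_n=\int\varphi^n$. Since $\varphi(s)\le B\min(e^s,e^{-\eta s})$, Laplace's method gives, for each fixed integer $l\ge0$,
$$\int e^{ls}\varphi(s)^{n-l}ds\sim\varphi(0)^{n-l}\sqrt{2\pi/(\kappa n)}.\tag{20}$$

**Step 1: $W$ is bounded on $|z|\le\lambda+1$, uniformly for large $n$.** Call $i$ good if $z_i\ge-1/2$, and for good $i$ put $a_i=\log(1+z_i)$. The number $l$ of other indices is at most $4(\lambda+1)^2$. Bound $h$ by $\|h\|_\infty$ at those indices and substitute $x=e^s$. This gives
$$W(z)\le\frac{\|h\|_\infty^l}{I_n}\prod_{\rm good}(1+z_i)^{-1}\int e^{ls}\prod_{\rm good}\varphi(s+a_i)\,ds.$$
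We have $\sum_{\rm good}z_i\ge0$, and $-\log(1+t)\le-t+t^2$ for $t\ge-1/2$. So the first product is at most $e^{|z|^2}$. By Hölder's inequality and $e^{-a_i}\le2$, the integral is at most $2^l\int e^{ls}\varphi^{n-l}$. Now (20) gives $W\le B$.

**Step 2: if $|z|\to\lambda$ and $\max_i|z_i|\to0$, then $W(z)\to e^{(1-\kappa)\lambda^2/2}$.** Let $\bar a$ be the mean of the $a_i$, and put $b_i=a_i-\bar a$. Since $\sum z_i=0$, we have $\sum a_i\to-\lambda^2/2$. It follows that $\sum b_i^2\to\lambda^2$ and $\max|b_i|\to0$. After a shift in $s$,
$$W(z)=e^{-\sum a_i}\,I_n^{-1}\int\prod_i\varphi(s+b_i)\,ds.$$

Fix a small $\varepsilon>0$. For large $n$, the region $|s|>\varepsilon$ contributes at most $(\theta\varphi(0))^{n-1}$, for some $\theta<1$, both to this integral and to $I_n$. By (20) this is negligible.

On $|s|\le\varepsilon$, Taylor's formula and $\sum b_i=0$ give
$$\sum_i\log\varphi(s+b_i)=n\log\varphi(s)+\tfrac12\sum_i(\log\varphi)''(\zeta_i)\,b_i^2,\qquad|\zeta_i|\le2\varepsilon.$$
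Let $n\to\infty$ and then $\varepsilon\to0$. The integral divided by $I_n$ tends to $e^{-\kappa\lambda^2/2}$, which proves the claim.

**Step 3: averaging.** Let $z$ be uniform on the ball of radius $\rho$ in $V$. Then $|z|\to\lambda$ in probability. Also $\sum_iEz_i^4\le3n\rho^4/(n-1)^2\to0$, so $\max|z_i|\to0$ in probability. Steps 1 and 2 and bounded convergence give
$$u_n^{n-1}P(T_n>u_n)/C_n\to e^{(1-\kappa)\lambda^2/2},$$
where $C_n$ is the constant $C$ at sample size $n$.

The standard normal density satisfies the hypotheses with $\kappa=2$, and its statistic has tail $t_{n-1}$. The constant $K_n$ is the ratio of $C_n$ to its normal value. Dividing the two limits proves the theorem. ∎
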